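\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\inte}{int}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Tame minimal systems]
{On tame minimal systems and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Glasner says that a tame metric minimal system with an
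abelian acting group is PI. We give a short proof which uses only
compactness and the Baire category theorem. By identifying elements of
the enveloping semigroup which agree on a residual set, we show
directly that the system is a proximal extension of an equicontinuous
one. One more paragraph shows that the extension is almost one-to-one,
as was first proved by Huang and by Kerr and Li. Neither argument uses
structure theory, minimal idempotents, invariant measures or
combinatorial independence. We also give direct proofs of Glasner's
two companion theorems, on distal systems and on entropy.
\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification} 37B05, 54H15}

\keywords{Enveloping semigroup, tame system, PI system,
almost automorphic system, regionally proximal relation,
Baire category.}

\maketitle

\section*{Introduction}

A metric dynamical system is {\em tame} when the topology of its
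enveloping semigroup is determined by sequences. The class goes back
to K\"ohler \cite{Ko} (1995) and to Glasner and Megrelishvili
\cite{GM} (2006). Its minimal members were studied by Glasner in
\cite{G}, where the main structural result is the following
\cite[Theorem 2.3]{G}: {\em if the acting group is abelian, then a
tame metric minimal system is PI (proximal-isometric).}

The proof in \cite{G} verifies a criterion of Bronstein \cite{Bro} for
being PI. The tower of proximal and isometric extensions is supplied
by that criterion, and so by the structure theory of minimal systems
(see \cite{EGS}). Huang \cite{H} (2006) and Kerr and Li \cite{KL}
(2007) combined structure theory with combinatorial independence to
show that the system is even an almost 1-1 extension of an
equicontinuous one. Glasner recovered this from structure theory and
an analysis of measures \cite{G07} (2007), and then treated general
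groups \cite{G18} (2018). Recently Hoffmann and Krupi\'nski \cite{HK}
(2026) showed that a tame minimal system with an invariant measure,
metrizable or not, is a proximal extension of an equicontinuous
system. They use the fact that the Ellis group of a tame system is
Hausdorff (\cite{CGK}, \cite{BZ}), which in turn rests on \cite{G18}.

The purpose of this note is to prove Glasner's theorem from first
principles. Fix a point $x_0$. Each point $a$ is the image of $x_0$
under some element $p_a$ of the enveloping semigroup, and for a tame
abelian action $p_a$ is unique up to a meager set. Call $a$ and $b$
equivalent when $p_a=p_b$ on a residual set. This is plainly an
equivalence relation. A common continuity point of $p_a$ and $p_b$
shows that equivalent points are proximal. Osgood's theorem on
pointwise convergent sequences shows that regionally proximal points
are equivalent. So the three relations coincide, the quotient is
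equicontinuous, and the quotient map is proximal.

Section 1 contains the preliminaries, including a proof of Osgood's
theorem. In Section 2 we prove the main theorem. The remaining sections
are supplements. In Section 3 we show that the extension is almost
1-1. In Sections 4 and 5 we prove two further results of \cite{G}: for
any acting group a tame distal minimal system is equicontinuous, and a
tame cascade has zero entropy. The parts of \cite{G} on injective
systems and on metrizable or very large enveloping semigroups are not
discussed.

All the theorems below are known. The contribution is the method of
Section 2, which I have not found in the literature. The idea of
playing the continuity points of an element of the enveloping
semigroup against commutativity is Glasner's. He applies it to minimal
idempotents in \cite[Lemma 2.1]{G} and in his direct proof of
\cite[Corollary 2.4]{G} on weak mixing, and these are the closest
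earlier arguments known to me. The link between regional proximality
and equicontinuous factors is due to Ellis and Gottschalk \cite{EG};
the easy part of it which we need is proved where it is used.

\section{Tame systems are generically continuous}

Throughout, $(X,d)$ is a compact metric space and $\Ga$ is a group
acting on $X$ by homeomorphisms. A topology on $\Ga$ plays no role.
The {\em enveloping semigroup} $E=E(X,\Ga)$ is the closure of the
image of $\Ga$ in $X^X$, with the topology of pointwise convergence.
It is compact and closed under composition, and $Ex=\ol{\Ga x}$ for
every $x\in X$. We use the definition of tameness from \cite{G}.

\begin{defn}
The system $(X,\Ga)$ is {\em tame} if $E$ is separable and
{\em Fr\'echet}. The latter means that each point in the closure of a
set $A\subset E$ is the limit of a sequence from $A$.
\end{defn}

In a tame system, then, every $p\in E$ is the limit of a sequence from
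$\Ga$. Moreover, {\em every sequence in $E$ has a convergent
subsequence}. Indeed, let $p$ be a cluster point of the sequence.
Either $p$ occurs infinitely often, or it is in the closure of the set
of terms different from $p$. In the second case a sequence of such
terms converges to $p$, and their indices necessarily tend to
infinity.

The next lemma is the classical theorem of Osgood \cite{O} and Baire.

\begin{lem}\label{osgood}
Let $f_n:X\to X$ be continuous maps which converge pointwise to $f$.
There is a residual set of points $z\in X$ such that
$$
z_n\to z \quad\text{implies}\quad
f(z_n)\to f(z)\ \text{ and }\ f_n(z_n)\to f(z).
$$
\end{lem}

\begin{proof}
For each $k\ge1$ the closed sets
$$
F_{k,N}=\{x: d(f_m(x),f_n(x))\le 1/k \text{ for all } m,n\ge N\},
\qquad N\ge1,
$$
cover $X$. By Baire's theorem the open set
$U_k=\bigcup_N\inte F_{k,N}$ is dense. Let $z\in\bigcap_k U_k$ and
$z_n\to z$. Given $k$, choose $N$ with $z\in\inte F_{k,N}$. For large
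$n$ both $f(z_n)$ and $f_n(z_n)$ are within $1/k$ of $f_N(z_n)$. The
latter converges to $f_N(z)$, which is within $1/k$ of $f(z)$.
\end{proof}

For $p,q\in E$ write $p\sim q$ if $p$ and $q$ agree on a residual
subset of $X$. This is an equivalence relation.

\begin{lem}\label{generic}
Let $(X,\Ga)$ be tame.
\begin{enumerate}
\item
Every $p\in E$ has a residual set of continuity points. Hence if
$p,q\in E$ agree on a dense set, then $p\sim q$.
\item
Let $\ga_n\in\Ga$ and $q_n\in E$, with $\ga_n\to p$, $q_n\to q$ and
$\ga_nq_n\to r$ in $E$. If $q\sim\id$, then $r\sim p$.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ Apply Lemma \ref{osgood} to a sequence from $\Ga$ converging to
$p$. Two maps which agree on a dense set agree wherever both are
continuous.

2.\ Let $z$ belong to the residual set which Lemma \ref{osgood}
provides for $(\ga_n)$, and also satisfy $qz=z$. Then $q_nz\to z$, so
$rz=\lim\ga_n(q_nz)=pz$.
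\end{proof}

\section{Tame minimal abelian systems are PI in two steps}

A pair $(a,b)$ is {\em proximal} if $\inf_{\ga}d(\ga a,\ga b)=0$, and
$P$ denotes the set of these pairs. The {\em regionally proximal
relation} is
$$
Q=\bigcap\,\{\ol V: V \text{ an invariant open neighborhood of the
diagonal in } X\times X\}.
$$
It is closed and invariant. It contains $P$, because the orbit of a
proximal pair meets each such $V$.

A factor map is {\em proximal} if any two points in the same fiber are
proximal. A minimal system is {\em strictly PI} if it is built from
the one point system by a possibly transfinite tower of proximal and
isometric extensions. It is {\em PI} if it has a strictly PI proximal
extension. In particular, if a minimal system $X$ is a proximal
extension of an equicontinuous system $Y$, then the tower
$X\to Y\to\{\mathrm{pt}\}$ shows that $X$ is PI.

\begin{thm}\label{main}
Let $\Ga$ be abelian and let $(X,\Ga)$ be a tame metric minimal
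system. Then $P=Q$, this is a closed invariant equivalence relation,
and $Y=X/P$ is equicontinuous. Thus $(X,\Ga)$ is a proximal extension
of an equicontinuous system, and in particular it is PI.
\end{thm}

\begin{proof}
Fix $x_0\in X$. The elements of $E$ commute with those of $\Ga$. So
two elements of $E$ which agree at $x_0$ agree on the dense set
$\Ga x_0$, and Lemma \ref{generic}.1 gives
\begin{equation}\label{unique}
px_0=qx_0\quad\Longrightarrow\quad p\sim q\qquad(p,q\in E).
\end{equation}
For each $a\in X$ choose $p_a\in E$ with $p_ax_0=a$, and consider the
equivalence relation
$$
R=\{(a,b)\in X\times X: p_a\sim p_b\}.
$$

1.\ {\em $R\subset P$.}
Let $(a,b)\in R$. Take a point $z$ at which $p_a$ and $p_b$ are
continuous and equal, and take $\ga_n\in\Ga$ with $\ga_nx_0\to z$.
Then
$$
\ga_na=p_a\ga_nx_0\to p_az
\qquad\text{and}\qquad
\ga_nb=p_b\ga_nx_0\to p_bz=p_az.
$$

2.\ {\em $Q\subset R$.}
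Let $(a,b)\in Q$, and let $B_n$ be the open ball of radius $1/n$ about
$x_0$. By minimality the invariant open set $\Ga(B_n\times B_n)$
contains the diagonal. Hence there are $a_n,b_n\in B_n$ and
$\ga_n\in\Ga$ with $\ga_na_n\to a$ and $\ga_nb_n\to b$. Pass to a
subsequence along which
$$
\ga_n\to p,\qquad p_{a_n}\to q,\qquad \ga_np_{a_n}\to r
$$
in $E$. Evaluating at $x_0$ we get $qx_0=x_0$ and $rx_0=a$, so
$q\sim\id$ and $r\sim p_a$ by \eqref{unique}. Lemma \ref{generic}.2
now gives $p_a\sim p$. The same argument for $(b_n)$, along a further
subsequence, gives $p_b\sim p$. Therefore $(a,b)\in R$.

3.\ {\em The quotient.}
We have $R\subset P\subset Q\subset R$, so $P=Q=R$ is a closed
invariant equivalence relation. Thus $Y=X/P$ is a compact metrizable
system and the factor map $\pi:X\to Y$ is proximal. If $Y$ were not
equicontinuous, there would be $y_n\to y$ in $Y$ and $\ga_n\in\Ga$
such that $\ga_ny_n$ and $\ga_ny$ converge to different points. Choose
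$x_n\in\pi^{-1}(y_n)$, and pass to a subsequence with $x_n\to x$ and
$(\ga_nx_n,\ga_nx)\to(a,b)$. Then $\pi(x)=y$, so $\pi(a)\ne\pi(b)$.
But each invariant open neighborhood of the diagonal eventually
contains $(x_n,x)$, and hence $(\ga_nx_n,\ga_nx)$. So $(a,b)\in Q=P$,
a contradiction.
\end{proof}

We also recover \cite[Corollary 2.4]{G}.

\begin{cor}
If the system in Theorem \ref{main} is weakly mixing, then $X$ is a
single point.
\end{cor}

\begin{proof}
Weak mixing means that nonempty invariant open subsets of $X\times X$
are dense, so $R=Q=X\times X$. For $\ga\in\Ga$ we get
$\ga\sim p_{\ga x_0}\sim p_{x_0}\sim\id$. Being continuous, $\ga$ acts
as the identity, and minimality finishes the proof.
\end{proof}

Both \eqref{unique} and step 1 use commutativity. By \cite{G18} the
conclusion of Theorem \ref{main} holds for any group, provided that
$X$ carries an invariant probability measure.

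\begin{prob}
Is there an equally elementary proof under that hypothesis?
\end{prob}

\section{The proximal extension is almost one-to-one}

The following sharpening is due to Huang \cite{H} and to Kerr and Li
\cite{KL}; see also \cite{G07}. The covering argument in the proof is
the usual one for the semi-openness of factor maps of minimal systems,
which \cite{G} attributes to Auslander and Markley.

\begin{thm}
In the setting of Theorem \ref{main}, the fiber $\pi^{-1}(y)$ is a
single point for a residual set of $y\in Y$.
\end{thm}

\begin{proof}
Each pair in $P$ is sent to the diagonal by some element of $E$. Since
$P$ is closed and invariant, every element of $E$ maps $P$ into
itself. So, by composing, we can send any finite number of pairs in
$P$ to the diagonal at once. By compactness some $u\in E$ is constant
on every fiber of $\pi$. Composing on the left with an element of $E$
which takes $ux_0$ to $x_0$, we may assume that $ux_0=x_0$. Then $u$
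fixes every point of $\Ga x_0$.

Let $\ep>0$ and let $O\subset Y$ be open and nonempty. The map $u$ has
a continuity point in $\pi^{-1}(O)$, so there is a closed ball
$B\subset\pi^{-1}(O)$ of positive radius with $\diam uB<\ep$. By
minimality finitely many translates of the closed set $\pi(B)$ cover
$Y$. Hence its interior $W$ is a nonempty subset of $O$. If
$x\in\Ga x_0\cap\pi^{-1}(W)$, then the fiber through $x$ meets $B$,
and so $x=ux\in uB$. Such points are dense in $\pi^{-1}(W)$, whence
$\diam\pi^{-1}(W)<\ep$.

Thus the set $\{y:\diam\pi^{-1}(y)<\ep\}$ has dense interior. Now
intersect these sets over $\ep=1/k$, $k\ge1$.
\end{proof}

\section{Tame distal minimal systems are equicontinuous}

In this section $\Ga$ is arbitrary. We prove \cite[Corollary 1.8]{G},
which is deduced there from a theorem on the induced action on
probability measures. For a self-contained treatment in the language
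of compact right topological groups see Moors \cite{M}.

A system is {\em distal} if $P$ is the diagonal. We use Ellis's
theorem \cite{E} that in this case $E$ is a group. Since then $Eq=E$
for all $q\in E$, the action of $\Ga$ on $E$ by left multiplication is
minimal.

\begin{lem}\label{rigid}
Let $(X,\Ga)$ be tame, distal and minimal. If $p\in E$ and
$p\sim\id$, then $p=\id$.
\end{lem}

\begin{proof}
Suppose that $px\ne x$. By distality there is $\del>0$ with
$d(rx,rpx)\ge\del$ for all $r\in E$.

1.\ {\em For every countable $D\subset X$ and nonempty open
$U\subset X$ there are $h\in E$ and $y\in U$ such that $h$ fixes $D$
pointwise and $d(ry,rhy)\ge\del$ for all $r\in E$.}

If $A\subset X$ is closed and nowhere dense and $w\in X$, then the
closed set $\{t\in E: tw\in A\}$ has empty interior. Otherwise
finitely many of its translates would cover $E$, and the corresponding
translates of $A$ would cover $Ew=X$. Choose a finite $S\subset\Ga$
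with $SU=X$. The set $\Fix(p)$ of fixed points of $p$ is residual and
$SD$ is countable, so Baire's theorem in $E$ yields $t\in E$ with
$tSD\subset\Fix(p)$. Choose $s\in S$ with $t^{-1}x\in sU$ and put
$q=ts$. Then $h=q^{-1}pq$ and $y=q^{-1}x$ are as required, since
$(ry,rhy)=(rq^{-1}x,rq^{-1}px)$.

2.\ Let $D$ be a countable dense subset of $X$, let $U_1,U_2,\dots$ be
a base of nonempty open sets, and put $r_0=\id$. Inductively, apply
step 1 to $D_n=D\cup\{y_1,\dots,y_{n-1}\}$ and $U_n$ to obtain $h_n$
and $y_n$. One of the maps $r_{n-1}$ and $r_{n-1}h_n$ moves $y_n$ by
at least $\del/2$; call it $r_n$. In either case $r_n=r_{n-1}$ on
$D_n$. So a cluster point $r\in E$ of $(r_n)$ fixes every point of the
dense set $D$, and moves every point of the dense set
$\{y_n: n\ge1\}$ by at least $\del/2$. Such a map has no continuity
point, contrary to Lemma \ref{generic}.1.
\end{proof}

\begin{thm}
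For a distal metric minimal system, tameness and equicontinuity are
equivalent.
\end{thm}

\begin{proof}
If the system is equicontinuous, then pointwise and uniform
convergence agree on $E$. So $E$ is compact metrizable and the system
is tame.

Conversely, let the system be tame, let $x_n\to x$ and let
$\ga_n\in\Ga$. It suffices to show that $d(\ga_nx_n,\ga_nx)\to0$ along
a subsequence. Write $x_n=q_nx$ with $q_n\in E$, and pass to a
subsequence with $q_n\to q$. Since $qx=x$, we may replace $q_n$ by
$q_nq^{-1}$ and assume that $q_n\to\id$. Along a further subsequence
$\ga_n\to p$ and $\ga_nq_n\to r$. By Lemma \ref{generic}.2 we have
$p^{-1}r\sim\id$, so $r=p$ by Lemma \ref{rigid}. Hence
$\lim\ga_nx_n=rx=px=\lim\ga_nx$.
\end{proof}

\section{Tame cascades have zero entropy}

For minimal systems the last result is \cite[Theorem 1.10]{G}, proved
there by means of Li--Yorke pairs. Minimality is known to be
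unnecessary, and stronger statements are in \cite{H} and \cite{KL}.
The proof below is the standard argument that rigidity forces zero
entropy. We use two facts from \cite{W}. The topological entropy is
the supremum of $h_\mu(T,\al)$ over invariant probability measures
$\mu$ and finite Borel partitions $\al$, and
$h_\mu(T,\al)=H_\mu(\al\mid\bigvee_{n\ge1}T^{-n}\al)$.

\begin{thm}
The topological entropy of a tame metric $\Z$-system $(X,T)$ is zero.
\end{thm}

\begin{proof}
Choose $n_1<n_2<\cdots$ such that $T^{n_k}$ converges pointwise, and
put $m_k=n_{k+1}-n_k\ge1$. For an invariant probability measure $\mu$
and $f\in C(X)$, dominated convergence gives
$$
\|f\circ T^{m_k}-f\|_{L^1(\mu)}
=\|f\circ T^{n_{k+1}}-f\circ T^{n_k}\|_{L^1(\mu)}\to0.
$$
By density this holds for all $f\in L^1(\mu)$, so
$\mu(A\triangle T^{-m_k}A)\to0$ for every Borel set $A$. Therefore
$h_\mu(T,\al)\le H_\mu(\al\mid T^{-m_k}\al)\to0$ for every finite
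Borel partition $\al$.
\end{proof}

\end{document}
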